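\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sproposition}{Proposition}[section]
\newtheorem{slemma}[sproposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\Z{\mathbf Z}
\newcommand\R{\mathbf R}
\newcommand\F{\mathbf F}
\newcommand\U{\mathbf U}
\newcommand\SO{\mathbf{SO}}
\newcommand\SU{\mathbf{SU}}
\newcommand\PU{\mathbf{PU}}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\X{\mathscr X}
\newcommand\RR{\mathscr R}
\newcommand\CC{\mathscr C}
\newcommand\PP{\mathscr P}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
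\newcommand\pt{\mathrm{pt}}
\newcommand\scn{\mathrm{sc}}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\res{res}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Br{Br}

\begin{document}

\title[Twisted Steinberg bases and relative duality]{Twisted Steinberg bases and relative duality in equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup and $X$ a compact $G$-space. Landweber and Sjamaar proved a duality theorem for the twisted K-group $K_H^*(X,\tau)$ over $K_G^*(X)$, assuming that $H$ is connected of maximal rank and that $\pi_1(G)$ is torsion-free. We replace these hypotheses by necessary and sufficient conditions. The resulting theorem covers groups with torsion in $\pi_1$ and certain disconnected subgroups. It rests on an explicit basis of the twisted representation module, which answers a question of the same authors.
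\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$. When $\pi_1(G)$ is torsion-free, $R(T)$ is a free $R(G)$-module by theorems of Pittie \cite{Pi} and Steinberg \cite{St}, and Weyl's character formula defines a nonsingular bilinear form on it by Kazhdan and Lusztig \cite{KL}. Harada, Landweber and Sjamaar \cite{HLS} carried this duality over to compact $G$-spaces $X$. Landweber and Sjamaar \cite[Theorem~4.1.5]{LS} then replaced $T$ by any connected subgroup $H$ of maximal rank. For a central extension $\tau$ of $H$ by $\U(1)$ they showed, still for torsion-free $\pi_1(G)$, that the index pairing
$$
\PP_X\colon K_H^*(X,\tau)\times K_H^*(X,\omega-\tau)\longrightarrow K_G^*(X)
$$
is nonsingular. Here $\omega$ is the orientation twist of $G/H$. In this paper we find the exact range of this relative duality theorem.

Our main result, Theorem \ref{thm:duality}, allows any compact connected $G$ and any closed $H$ of maximal rank. It says that duality holds for $X\ne\emptyset$ and all compact $G$-spaces over $X$ if and only if two conditions are met. The first is that $\tau$ be \emph{unramified}: after passage to a suitable covering of $G$, the group $\pi_0(H)$ must permute freely the $\tau$-twisted irreducible representations of the identity component. This is automatic for connected $H$, but it also holds, for example, for a natural twist on the Grassmannian of unoriented $2k$-planes in $\R^{2n}$. The second is that an explicit finite group of twists of $G$ become trivial on $X$. If $H$ contains no simple factor of $G$ and $X$ is a finite $G$-CW complex, it says that the map
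$$
H_G^3(\pt,\Z)\longrightarrow H_G^3(X,\Z)
$$
is zero. The hypothesis on $\pi_1(G)$ in \cite{LS} says that the source of this map is zero. Corollary \ref{cor:all} characterizes the triples $(G,H,\tau)$, with $H$ an arbitrary closed subgroup, for which duality holds on every compact $G$-space.

Duality can hold on an individual space although the second condition fails. Theorem \ref{thm:reflexive} shows that, for unramified $\tau$, it holds whenever $K_T^*(X)$ is a finitely generated reflexive $R(T)$-module and $G$ has no normal subgroup $\SO(2n+1)$. For $X=\pt$ the same theorem gives the exact condition. Throughout the paper $G$ remains connected, as in \cite{LS}.

The algebraic input is Theorem \ref{thm:basis}, which gives explicit bases of the twisted representation modules with a triangular Gram matrix. Whether Steinberg's basis has a twisted analogue was asked in \cite[\S\,3.4]{LS}, where freeness is deduced from the Quillen--Suslin theorem. For $H=T$ and $\tau=0$ the triangularity goes back to Hulsurkar \cite{Hu}, as Panin \cite{Pa} observed; see also Zhou \cite{Zh} for the use of a Gram matrix to recognize a basis, and Samokhin and van der Kallen \cite{SK} for a categorical refinement. From the bases we obtain a splitting of $K_H^*(X,\tau)$ into twisted $G$-equivariant K-groups, Theorem \ref{thm:split}. It is modelled on the calculations in algebraic K-theory of Panin \cite{Pa} for twisted flag varieties and of Ananyevskiy \cite{An} for connected subgroups of equal rank. A topological version for bundles of projective spaces is due to Moulinos \cite{Mo}. That the K\"unneth formula itself can fail when $\pi_1(G)$ has torsion was known to Hodgkin \cite{Ho}.

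\tableofcontents

\section{Twists and induction maps}\label{sec:twists}

In this section we define the pairing for an arbitrary closed subgroup and introduce the two conditions that enter the duality theorem.

\subsubsection*{Notation}

We write $\X(K)$ for the character group of a compact group $K$. The group $G$ is compact and connected, with maximal torus $T$, Weyl group $W$, roots $\RR_G$, positive roots $\RR_G^+$ and half-sum of positive roots $\rho$. We fix a finite covering
$$
\tilde G=S\times G_\scn\longrightarrow G
$$
with $S$ a torus and $G_\scn$ simply connected, and call its kernel $Z$. A tilde denotes the inverse image of a subgroup. We put $\X=\X(\tilde T)$ and $A=R(\tilde G)$. Thus $A=R(S)[x_1,\dots,x_r]$ is a polynomial ring on the fundamental representations of $G_\scn$.

Let $H$ be a closed subgroup of $G$ with identity component $H_0$. Put $M=G/H$ and let $\m$ be the tangent space at the identity coset. Let $\tau$ be a central extension $H^{(\tau)}$ of $H$ by $\U(1)$; its pullbacks are also called $\tau$. A module or bundle has \emph{level} $k$ if $z\in\U(1)$ acts on it by $z^k$, and $K_H^*(X,\pm\tau)$ is the summand of level $\pm1$ in $K_{H^{(\tau)}}^*(X)$. Spaces are Hausdorff and K-theory has compact supports.

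\subsection{The pairing}

Since $M$ need not be orientable, we set
$$
K_H^*(X,\omega-\tau)=K_H^*(X\times\m,-\tau).
$$
For a compact $G$-space $X$, the topological index \cite{AS} is a $K_G^*(X)$-linear map
$$
i_*\colon K_H^*(X\times\m)\cong K_G^*(X\times TM)\longrightarrow K_G^*(X),
$$
natural in $X$. We define $\PP_X(a,b)=i_*(ab)$. A pairing is \emph{nonsingular} if it identifies each of the two modules with the dual of the other. For $H$ connected of maximal rank, the Thom isomorphism turns $\PP_X$ into the pairing of \cite[\S\,4.1]{LS}, up to a sign. For $X=\pt$ we write $R(H,\tau)$, $R(H,\omega-\tau)$ and $\PP$.

Let $\ind$ and $\res$ denote induction and restriction between $H_0$ and $H$, and let $\PP^0$ be the pairing for $H_0$. The index is unchanged by direct image along the finite covering $G/H_0\to M$, so
\begin{equation}\label{eq:adjoint}
\PP(a,\ind b)=\PP^0(\res a,b).
\end{equation}

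\subsection{Unramified twists}

From now on $H$ contains $T$ unless we say otherwise. Let $\RR_H$, $\RR_H^+=\RR_H\cap\RR_G^+$, $\rho_H$ and $W_0$ be the roots, positive roots, half-sum and Weyl group of $H_0$. The group $W_H=N_H(T)/T$ is the semidirect product of $W_0$ and the stabilizer $\Gamma$ of $\RR_H^+$, and $\Gamma\cong H/H_0\cong\tilde H/\tilde H_0$.

Let $\Lambda$ be the set of level $1$ characters of the torus $\tilde T^{(\tau)}$. Choose a nonzero $H^{(\tau)}$-module $U$ of level $1$. By subtracting the rational character $\det(U)/\dim(U)$ we identify $\Lambda$, $W_H$-equivariantly, with a coset of $\X$ in $\X_\R=\R\otimes\X$. Its elements are integral on the coroots of $H_0$. We have $R(\tilde H_0,\tau)=\Z[\Lambda]^{W_0}$, and we write $V(\lambda)$ for the irreducible module with $H_0$-dominant highest weight $\lambda$.

\begin{definition}
The twist $\tau$ is \emph{unramified} if $\Gamma$ acts freely on the set of $H_0$-dominant elements of $\Lambda$. Equivalently, the stabilizer in $W_H$ of every element of $\Lambda$ is contained in $W_0$.
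\end{definition}

Corollary \ref{cor:torsion} will show that this does not depend on the covering. Every twist of a connected subgroup is unramified. The trivial twist is unramified only if $H$ is connected.

\begin{example}\label{ex:grassmann}
Let $G=\SO(2n)$ and $H=\mathbf S(\mathbf O(2k)\times\mathbf O(2n-2k))$ with $0<k<n$, and let $\tau$ be the pullback of $\mathbf{Pin}^c(2k)\to\mathbf O(2k)$. Then $\Lambda$ is the translate of $\Z^n\cup(\frac12+\Z)^n$ by $(\frac12,\dots,\frac12,0,\dots,0)$, with $k$ entries $\frac12$. The nontrivial element of $\Gamma$ changes the signs of the coordinates numbered $k$ and $n$. At each point of $\Lambda$ one of these coordinates is not an integer, so $\tau$ is unramified.
\end{example}

\subsection{The obstruction group}\label{sub:obstruction}

A character $\chi\in\X(Z)$ defines, by pushing out $\tilde G$, a central extension $\sigma_\chi$ of $G$ by $\U(1)$. Every such extension arises in this way, and the class of $\sigma_\chi$ is determined by the restriction of $\chi$ to $Z_\scn=Z\cap G_\scn$. This is the usual isomorphism
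$$
H_G^3(\pt,\Z)\cong\Ext(G,\U(1))\cong\X(Z_\scn);
$$
the group $Z_\scn$ is the torsion subgroup of $\pi_1(G)$. For a $G$-space $X$ we have a grading
$$
K_{\tilde G}^*(X)=\bigoplus_{\chi\in\X(Z)}K_G^*(X,\chi)
$$
by the action of $Z$ on the fibres of bundles, and $K_G^*(X,\chi)$ is the $\sigma_\chi$-twisted K-group. Similarly $Z=Z\times\{1\}$ is central in $\tilde H^{(\tau)}=\tilde H\times_HH^{(\tau)}$. So $K_{\tilde H}^*(X,\tau)$ and $K_{\tilde H}^*(X,\omega-\tau)$ are $\X(Z)$-graded, with the corresponding $H$-equivariant groups in degree $0$. The pairing respects these gradings.

\begin{definition}
An extension $\sigma$ of $G$ \emph{splits over} $X$ if $X$ carries a $G^{(\sigma)}$-equivariant line bundle of level $1$. Let $L$ be the largest connected semisimple normal subgroup of $G$ contained in $H$. The \emph{obstruction group} is
$$
B(H,\tau)=\{\,\sigma\in\Ext(G,\U(1))\mid\sigma|_L\text{ is a multiple of }\tau|_L\,\}.
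$$
\end{definition}

The classes that split over $X$ form a group. If $H$ contains no simple factor of $G$, then $B(H,\tau)=\Ext(G,\U(1))$. In general write $G_\scn=G_1\times G_2$, where $G_1$ covers $L$. The map $G_1\to H$ lifts uniquely to $H^{(\tau)}$. Let $Z_\tau\subseteq Z\cap G_1$ be the kernel of the lift. It is the kernel of the character of $Z\cap G_1$ which classifies $\tau|_L$, and therefore
\begin{equation}\label{eq:obstruction}
B(H,\tau)=\{\,\sigma_\chi\mid\chi\text{ is trivial on }Z_\tau\,\}.
\end{equation}

\begin{remark}
On a finite $G$-CW complex, equivariant line bundles are classified by equivariant $H^2$; see \cite[\S\,6]{AtS}. The Borel construction for $G^{(\sigma)}$ fibres over that for $G$ with fibre $B\U(1)$, and the generator of $H^2(B\U(1),\Z)$ transgresses to the class of $\sigma$. So $\sigma$ splits over such an $X$ exactly when its image in $H_G^3(X,\Z)$ is zero.
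\end{remark}

\section{Twisted Steinberg bases}\label{sec:basis}

In this section $G=\tilde G$ and $\tau$ is unramified. We attach two weights to each Weyl chamber of $G$ inside the dominant chamber of $H_0$, show that they give bases of the two representation modules, and determine which central elements act trivially on the first basis.

\subsubsection*{Notation}

Fix a $W$-invariant inner product on $\X_\R$. Chambers are closed Weyl chambers of $G$. A chamber $C$ has simple roots $\alpha_{i,C}$ and fundamental weights $\varpi_{i,C}$, numbered $W$-equivariantly, and we put $\rho_C=\sum_i\varpi_{i,C}$. Every $\lambda\in\X_\R$ is the sum of a $W$-invariant \emph{central part} and a combination $\sum_ic_i\varpi_{i,C}$. We call the $c_i$ its \emph{$C$-coordinates}. If $\lambda\in C\cap C'$, then $C'=uC$ with $u$ in the group generated by the reflections in those $\alpha_{i,C}$ for which $c_i=0$. In that case the $C$- and $C'$-coordinates of $\lambda$ agree, and $\varpi_{i,C}=\varpi_{i,C'}$ whenever $c_i\ne0$. Let $\CC$ be the set of chambers on which $\RR_H^+$ is nonnegative. It has $|W/W_0|$ elements and $\Gamma$ acts freely on it.

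\subsection{The weights}

Fix a vector $\theta$ which is the central part of some element of $\Lambda$. For $C\in\CC$ let $\nu_C$ be the unique element of $\Lambda$ with central part $\theta$ and all $C$-coordinates in $[0,1)$. Then $\gamma\nu_C=\nu_{\gamma C}$ for $\gamma\in\Gamma$. As $\tau$ is unramified, $\Gamma$ acts freely on the set of the $\nu_C$. Choose one point from each orbit, and put $\xi_C=\gamma\rho$, where $\gamma^{-1}\nu_C$ is one of the chosen points. Then $\xi_C$ depends only on $\nu_C$, is orthogonal to no root of $G$, is positive on $\RR_H^+$, and satisfies $\xi_{\gamma C}=\gamma\xi_C$.

\begin{definition}
For $C\in\CC$ let $\lambda_C$ be the unique element of $\Lambda$ with central part $\theta$ whose $i$th $C$-coordinate lies in
$$
[0,1)\quad\text{if }(\xi_C,\alpha_{i,C})>0,\qquad(0,1]\quad\text{if }(\xi_C,\alpha_{i,C})<0.
$$
Put $\mu_C=\rho_C-\lambda_C$.
\end{definition}

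If $H$ is connected, then $\xi_C=\rho$. If moreover $\Lambda=\X$ and $\theta=0$, the $\lambda_C$ are Steinberg's weights.

Both $\lambda_C$ and $\mu_C$ lie in $C$ and depend $\Gamma$-equivariantly on $C$. The weight $\mu_C$ is strictly $H_0$-dominant. Indeed, a root $\beta\in\RR_H^+$ orthogonal to $\mu_C$ would be a sum of simple roots $\alpha_{i,C}$ orthogonal to $\mu_C$. These are negative on $\xi_C$, whereas $\beta$ is positive on $\xi_C$.

Put $\Lambda'=-\rho_H-\Lambda$. The Thom isomorphism identifies $R(H_0,\omega-\tau)$ with $\Z[\Lambda']^{W_0}$; see \cite[Remark~2.2.2]{LS}. So we have classes
$$
a_C^0=[V(\lambda_C)]\in R(H_0,\tau),\qquad b_C^0=[V(\mu_C-\rho_H)]\in R(H_0,\omega-\tau).
$$
Let $J=\sum_{w\in W}\det(w)w$. The character formula \cite[Theorem~2.2.4]{LS}, together with Weyl's formula for $H_0$, gives
\begin{equation}\label{eq:character}
\PP^0(a,b_D^0)=\pm J(ae^{\mu_D})/J(e^\rho)\qquad(a\in\Z[\Lambda]^{W_0},\ D\in\CC).
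\end{equation}

For $\lambda\in\X_\R$ let $h(\lambda)$ be the maximum of $(\lambda,\rho_C)$ over all chambers $C$. It is attained exactly at the chambers containing $\lambda$, so $h(\lambda_C)+h(\mu_C)=(\rho,\rho)$. Define a $\Gamma$-invariant function from $\CC$ to the lexicographically ordered plane by
$$
k(C)=\bigl(h(\lambda_C),(\xi_C,\rho_C)\bigr).
$$

\begin{lemma}\label{lem:triangular}
We have $\PP^0(a_C^0,b_C^0)=\pm1$. If $C\ne D$ and $\PP^0(a_C^0,b_D^0)\ne0$, then $k(C)>k(D)$.
\end{lemma}

\begin{proof}
Let $C,D\in\CC$, and let $\lambda$ be a weight of $V(\lambda_C)$ with $J(e^{\lambda+\mu_D})\ne0$. Then $\lambda+\mu_D$ is an element of $\X$ with central part zero which lies in the interior of a chamber $C'$. Hence $\lambda+\mu_D-\rho_{C'}\in C'$. Since $\lambda$ lies in the convex hull of $W\lambda_C$,
$$
(\rho,\rho)\le(\lambda+\mu_D,\rho_{C'})\le h(\lambda_C)+h(\mu_D)=(\rho,\rho)+h(\lambda_C)-h(\lambda_D).
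$$
Thus $h(\lambda_C)\ge h(\lambda_D)$.

Suppose that equality holds. Then $\lambda+\mu_D=\rho_{C'}$ and $\mu_D\in C'$. Also $\lambda$ is the point of $W\lambda_C$ in $C'$, which is the only point of the convex hull where $\rho_{C'}$ attains its maximum. As $\mu_D$ is strictly $H_0$-dominant, $C'\in\CC$. So $\lambda$ is an $H_0$-dominant weight of $V(\lambda_C)$ of the same length as $\lambda_C$, which forces $\lambda=\lambda_C$.

Let $c_i$ be the $C$-coordinates of $\lambda_C$. From $\lambda_C\in C\cap C'$, $\mu_D\in D\cap C'$ and $\lambda_C+\mu_D=\rho_{C'}$ we see that the $c_i$ are also the $D$-coordinates of $\lambda_D$, and that $\varpi_{i,C}=\varpi_{i,C'}=\varpi_{i,D}$ when $0<c_i<1$. Therefore $\nu_C=\nu_D$, and $\xi_C=\xi_D$. Call this vector $\xi$.

Because $\lambda_C\in C\cap C'$, the difference $\rho_C-\rho_{C'}$ is a nonnegative combination of the $\alpha_{i,C}$ with $c_i=0$. These are positive on $\xi$. Likewise $\rho_D-\rho_{C'}$ is a nonnegative combination of the $\alpha_{i,D}$ with $c_i=1$, which are negative on $\xi$. Hence
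$$
(\xi,\rho_C)\ge(\xi,\rho_{C'})\ge(\xi,\rho_D),
$$
with equality throughout only if $C=C'=D$. By \eqref{eq:character} this proves the second assertion. For $C=D$ we have shown that only the highest weight contributes, and it contributes $\pm J(e^{\rho_C})/J(e^\rho)=\pm1$.
\end{proof}

\subsection{The basis theorem}

Let $\bar\CC$ be a set of representatives for the $\Gamma$-orbits in $\CC$. It has $|W/W_H|$ elements. Put $a_C=\ind a_C^0$ and $b_C=\ind b_C^0$.

\begin{theorem}\label{thm:basis}
The families $(a_C)_{C\in\bar\CC}$ and $(b_C)_{C\in\bar\CC}$ are $R(G)$-bases of $R(H,\tau)$ and $R(H,\omega-\tau)$. When $\bar\CC$ is ordered compatibly with $k$, the matrix $\PP(a_C,b_D)$ is triangular with diagonal entries $\pm1$. In particular $\PP$ is nonsingular.
\end{theorem}

\begin{proof}
By \eqref{eq:adjoint}, $\PP(a_C,b_D)=\sum_{\gamma\in\Gamma}\PP^0(a_{\gamma C}^0,b_D^0)$. Triangularity therefore follows from Lemma \ref{lem:triangular} and the invariance of $k$. It remains to show that the two families generate.

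Consider $H_0$ first. Multiplication by a nonzero element of $\Z[-\Lambda]^{W_0}$ embeds $\Z[\Lambda]^{W_0}$ in $\Z[\X]^{W_0}$. So it is a torsion-free $A$-module of rank at most $|W/W_0|$. The Gram matrix being invertible, this module is the direct sum of the free module on the $a_C^0$, $C\in\CC$, and the orthogonal complement of the $b_C^0$. The complement is torsion-free of rank zero, hence zero. In the same way the $b_C^0$ form a basis of $\Z[\Lambda']^{W_0}$.

Now $\Gamma$ permutes the characters $b_C^0$ freely, so $\Z[\Lambda']^{W_0}$ is a free $\Z[\Gamma]$-module. It follows that $\Gamma$ permutes all its irreducible characters freely: one fixed by $\gamma\ne1$ would be an invariant of $\langle\gamma\rangle$ which is not a norm. The same freeness holds for $\Z[\Lambda]^{W_0}$ by hypothesis.

Consequently every level $1$ module of $H^{(\tau)}$ is induced from the sum of its $H_0^{(\tau)}$-isotypical components over a set of orbit representatives. The same argument applies to $K_H^{-q}(\m,-\tau)$. This group is generated by the classes of graded $H^{(\tau)}$-equivariant modules of level $-1$ over the Clifford algebra of $\m\oplus\R^q$; see \cite{Ka}. Over $H_0^{(\tau)}$ such a module splits into isotypical components of type $\Sigma\otimes V(\mu)$, where $\Sigma$ is the spinor module of $\m$ and $\mu\in\Lambda'$, and $\Gamma$ permutes these types freely. So $\ind$ is surjective onto both $R(H,\tau)$ and $R(H,\omega-\tau)$. Finally $a_{\gamma C}=a_C$ and $b_{\gamma C}=\pm b_C$, the sign recording whether $\gamma$ preserves the grading of $\Sigma$.
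\end{proof}

\subsection{Central characters}

Let $\ell\colon G_1\to H^{(\tau)}$ be the lift of the inclusion. By its uniqueness, $\ell$ is equivariant for conjugation by $H$. So $\ell(G_1)$ is normal, and $\ell$ maps the centre of $G_1$ into the centre of $H^{(\tau)}$.

\begin{proposition}\label{prop:central}
Let $c$ be a central element of $H^{(\tau)}$ lying over a central element of $G_\scn$. Then $c$ acts trivially on all the modules $a_C$ if and only if $c\in\ell(G_1)$.
\end{proposition}

\begin{proof}
A simple root $\alpha_{i,C}$ which belongs to $G_1$ lies in $\RR_H^+$. The corresponding coordinate of $\lambda_C$ is an integer in $[0,1)$, hence zero. So $\ell(G_1)$ acts trivially on $V(\lambda_C)$ and on $a_C$.

Conversely, let $c$ act trivially on all $a_C$. After multiplying by a central element of $\ell(G_1)$ we may assume that the image $y$ of $c$ lies in $G_2$. If $y=1$, then $c\in\U(1)$ and so $c=1$. Suppose that $y\ne1$. Passing to a power, we may assume that $y$ has prime order $p$. Then $c^p=1$, for the same reason. Put $\zeta=e^{2\pi i/p}$. Let $w$ be the element given by Lemma \ref{lem:coxeter}, or any of its $W$-conjugates, and let $F=\{\,t\in T\mid w(t)=yt\,\}$. We claim that $w\in W_0$.

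Let $0<n<p$. A virtual character of $G$ on which $y$ acts by $\zeta^n$ vanishes on $F$, since $t$ and $yt$ are conjugate for $t\in F$. By Theorem \ref{thm:basis}, every element of $R(H,\tau)$ on which $c$ acts by $\zeta^n$ therefore vanishes over $F$. Let $t\in F$ have trivial stabilizer in $W$ and let $\hat t\in T^{(\tau)}$ be a lift. Applying this to classes induced from $H_0$, we get
$$
\sum_{u\in W_H}\lambda(u\hat t)=0\qquad\text{for all }\lambda\in\Lambda\text{ with }\lambda(c)=\zeta^n.
$$
These $\lambda$ form a coset of $\X(T/\langle y\rangle)$. By linear independence of characters, the partial sum over those $u$ with $ut\in\langle y\rangle t$ is also zero. Such $u$ are powers of $w$, because $y^jt=w^j(t)$. The partial sum cannot consist of a single term, so $w\in W_H$. Write $w\hat t=\varepsilon c\hat t$ with $\varepsilon\in\U(1)$. Then $\varepsilon^p=1$, and $\sum_{j=0}^{p-1}(\varepsilon\zeta^n)^j=0$ for all $0<n<p$. Hence $\varepsilon=1$.

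Now take $\lambda\in\Lambda$ with $\lambda(c)=1$. We have shown that the character $w^{-1}\lambda-\lambda$ of $T$ is trivial on a dense subset of $F$. As $F$ is a coset of the fixed group $T^w$, this character is trivial on $T^w$. So it equals $w^{-1}\kappa-\kappa$ for some $\kappa\in\X$. Then $w$ fixes $\lambda-\kappa\in\Lambda$, and $w\in W_0$ because $\tau$ is unramified.

The claim gives $(w-1)\X\subseteq\Z\RR_H$ for every conjugate $w$. By Lemma \ref{lem:coxeter}, $\Z\RR_H$ then contains all short roots of a simple factor of $G_2$, and hence all its roots. But $\Z\RR_H\cap\RR_G=\RR_H$ by \cite[\S\,VI.1.7, Proposition~23]{Bo}. So this factor lies in $H$, contrary to the definition of $G_2$.
\end{proof}

\section{Ramified twists and torsion}\label{sec:ramified}

Here we show that ramification is already visible in the nonequivariant group $K^*(M,\tau)=K_H^*(G,\tau)$. We need the following form of the K\"unneth theorem, which will be used again in \S\,\ref{sec:k}.

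\begin{slemma}\label{lem:kunneth}
Let $X$ be a compact $\tilde G$-space and let $\upsilon$ be $\tau$ or $\omega-\tau$. If $R(\tilde H,\upsilon)$ or $K_{\tilde G}^*(X)$ is free over $A$, then the product map
$$
R(\tilde H,\upsilon)\otimes_AK_{\tilde G}^*(X)\longrightarrow K_{\tilde H}^*(X,\upsilon)
$$
is an isomorphism.
\end{slemma}

\begin{proof}
Let $X$ be metrizable and let $\mathfrak B$ be a separable type I $\tilde G$-$C^*$-algebra. Since $\pi_1(\tilde G)$ is torsion-free, Rosenberg and Schochet \cite{RS} provide a spectral sequence from $\operatorname{Tor}^A(K_*^{\tilde G}(\mathfrak B),K_{\tilde G}^*(X))$ converging strongly to $K_*^{\tilde G}(\mathfrak B\otimes C(X))$, with the product as edge map. Take for $\mathfrak B$ the algebra induced from the $\tilde H$-algebra $\operatorname{End}(U')$ or $C_0(\m)\otimes\operatorname{End}(U')$, where $U'$ is a nonzero module of the appropriate level $\pm1$. A general $X$ is an inverse limit of compact metrizable $\tilde G$-spaces, and both sides are continuous.
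\end{proof}

\begin{sproposition}\label{prop:ramified}
If $K^*(M,\tau)$ is torsion-free, then $\tau$ is unramified.
\end{sproposition}

\begin{proof}
As $K_H^*(G,\tau)=K_{\tilde H}^*(\tilde G,\tau)$, we may take $G=\tilde G$. Suppose that a prime $p$ divides the order of the stabilizer $\Gamma_\lambda$ of an $H_0$-dominant $\lambda\in\Lambda$. Let $Q$ be a Sylow $p$-subgroup of $\Gamma_\lambda$, with inverse images $N_Q$ in $N_H(T)$ and $H_Q$ in $H$. Let $\p\subset A$ be the maximal ideal of classes of dimension divisible by $p$. Put $E=R(H,\tau)$, and let $j^*\colon E\to\Z[\Lambda]^{W_H}$ be the restriction map.

\emph{Step 1: $E_\p$ is free over $A_\p$.} Multiplication by a nonzero twisted bundle is a rational isomorphism $K^*(M)\to K^*(M,\tau)$, and $M$ has no odd rational cohomology. So $K^*(M,\tau)$ is free abelian and even. Choose subtori $1=T_0\subset T_1\subset\dots\subset T_d=T$, where $T_{i-1}$ is the kernel of a nontrivial character $\kappa_i$ of $T_i$. Let $R_i$ be the localization of $R(T_i)$ at the ideal of classes of dimension divisible by $p$. Let $K_i^*$ be the corresponding localization of the finitely generated module $K_{T_i}^*(M,\tau)=K_H^*(G/T_i,\tau)$. There are Gysin sequences
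$$
\cdots\longrightarrow K_i^*\xrightarrow{\,1-e^{\kappa_i}\,}K_i^*\longrightarrow K_{i-1}^*\longrightarrow K_i^{*+1}\longrightarrow\cdots.
$$
If $K_{i-1}^*$ is even and free over $R_{i-1}$, then $K_i^1=0$ by Nakayama's lemma. Moreover $1-e^{\kappa_i}$ is injective on $K_i^0$ with cokernel $K_{i-1}^0$, so $K_i^0$ is free over $R_i$. By induction $K_d^0$ is free. Since $K_G^*(G/T)=R(T)$ is free over $A$, Lemma \ref{lem:kunneth} gives $K_d^0=E_\p\otimes_{A_\p}R_d$. Now use faithfully flat descent.

\emph{Step 2: $j^*$ is bijective after localization at $\p$.} An element of the kernel has a character which vanishes over $H_0$. By Lemma \ref{lem:cartan}(i) it is an $A$-torsion element, so it vanishes in $E_\p$.

For surjectivity put $f=\sum_{w\in W}e^{w\rho}\in A$. Because $W_H$ acts freely on $W\rho$, we can write $f=\sum_{\gamma\in\Gamma}\gamma f_0$ with $f_0\in\Z[\X]^{W_0}$. For $m\in\Z[\Lambda]^{W_H}$ we have $j^*\ind(m)=|\Gamma|m$ and $j^*\ind(f_0m)=fm$. So $f\ind(m)=|\Gamma|\ind(f_0m)$ in $E_\p$. The prime element $p$ of $A_\p$ does not divide $f$, and integers prime to $p$ are units. Hence $\ind(m)$ is divisible by $|\Gamma|$ in the free module $E_\p$, and the quotient maps to $m$.

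\emph{Step 3: $V=V(\lambda)$ extends to $H_Q^{(\tau)}$.} Call a $Q$-fixed element of $\X$ or $\Lambda$ \emph{extendable} if it extends to a one-dimensional character of $N_Q^{(\tau)}$. The extendable elements of $\X$ form a subgroup $\X_e$. In a module of $N_Q^{(\tau)}$, the weight space of a $Q$-fixed weight is a projective representation of the $p$-group $Q$. If the weight is not extendable, this representation has no one-dimensional constituent, so its dimension is divisible by $p$.

For a $Q$-invariant element $x$ of $\Z[\X]$ or $\Z[\Lambda]$, let $\Br(x)$ be obtained by keeping only the $Q$-fixed weights and reducing modulo $p$. This is the Brauer homomorphism. It is multiplicative, because the nontrivial $Q$-orbits on pairs of weights have cardinality divisible by $p$.

Let $m$ be the sum of the $e^\kappa$ over $\kappa\in W_H\lambda$. By Step~2, $sm=j^*(a)$ for some $a\in E$ and $s\in A\setminus\p$. The element $\Br(s)$ lies in the domain $\F_p[\X_e]$, and it is nonzero because its coefficients sum to $\dim s$. The part of $\Br(m)$ supported on $\lambda+\X_e$ is nonzero, so the same is true of $\Br(j^*a)=\Br(s)\Br(m)$. As $\Br(j^*a)$ is supported on extendable weights, $\lambda$ has an extension $\hat\lambda$.

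Conjugation by $n\in N_Q^{(\tau)}$ preserves $\RR_H^+$ and $\lambda$. It is therefore implemented on $V$ by a unique operator acting by $\hat\lambda(n)$ on the highest weight line. These operators extend $V$ to a module $\hat V$ of $H_Q^{(\tau)}$.

\emph{Step 4.} Consider
$$
b=|Q|\ind_{H_Q}^H[\hat V]-\ind_{H_0}^H[V]\in E.
$$
Then $j^*(b)=0$. The intertwining number of the two induced modules is $[\Gamma_\lambda:Q]$, which is prime to $p$. Hence $\ind_{H_0}^H[V]$ is not divisible by $p$ in $E$, and $b\ne0$. The character of $b$ is supported over components of $p$-power order in $H/H_0$. By Lemma \ref{lem:cartan}(ii) it is nonzero over some $g\in H$ of $p$-power order. For $s\in A\setminus\p$, the algebraic integer $s(g)$ is congruent to $\dim s$ modulo a prime above $p$, so it is nonzero and $sb\ne0$. Thus $b\ne0$ in $E_\p$, contradicting Step~2.
\end{proof}

\section{Duality in K-theory}\label{sec:k}

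We return to an arbitrary compact connected $G$. Applying \S\,\ref{sec:basis} to $\tilde G$ and $\tilde H$, we first diagonalize the pairing $\PP_X$ and then decide when it is nonsingular.

\subsection{The splitting theorem}

For $\chi\in\X(Z)$ let
$$
\mathscr M_{X,\chi}\colon K_G^*(X,\chi)\times K_G^*(X,-\chi)\longrightarrow K_G^*(X)
$$
be the multiplication pairing. Suppose that $\tau$ is unramified. The central subgroup $Z$ acts on the module $a_C\in R(\tilde H,\tau)$ by a character, which we call $-\chi_C$.

\begin{theorem}\label{thm:split}
Let $\tau$ be unramified. For compact $G$-spaces $X$ there are natural isomorphisms of $K_G^*(X)$-modules
$$
K_H^*(X,\tau)\cong\bigoplus_{C\in\bar\CC}K_G^*(X,\chi_C),\qquad
K_H^*(X,\omega-\tau)\cong\bigoplus_{C\in\bar\CC}K_G^*(X,-\chi_C),
$$
under which $\PP_X$ is the orthogonal sum of the $\mathscr M_{X,\chi_C}$. The extensions $\sigma_{\chi_C}$ generate $B(H,\tau)$.
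\end{theorem}

\begin{proof}
Let $(a_C^\vee)$ be the basis of $R(\tilde H,\omega-\tau)$ dual to $(a_C)$, which exists by Theorem \ref{thm:basis}. The pairing is graded, so $a_C^\vee$ is homogeneous of degree $\chi_C$. By Lemma \ref{lem:kunneth} the two families are bases of $K_{\tilde H}^*(X,\tau)$ and $K_{\tilde H}^*(X,\omega-\tau)$ over $K_{\tilde G}^*(X)$. They remain dual, by naturality of the index. Taking parts of degree $0$ gives the first assertion.

For $z\in Z_\scn$, Proposition \ref{prop:central} applied to $(z,1)\in\tilde H^{(\tau)}$ says that all $\chi_C$ are trivial on $z$ if and only if $z\in Z_\tau$. The last assertion now follows from \eqref{eq:obstruction}.
\end{proof}

\subsection{The duality theorem}

A \emph{space over $X$} is a compact $G$-space which admits an equivariant map to $X$.

\begin{theorem}\label{thm:duality}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup of maximal rank, $\tau$ a central extension of $H$ by $\U(1)$, and $X$ a nonempty compact $G$-space. The following conditions are equivalent.
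\begin{enumerate}
\item The twist $\tau$ is unramified and every element of $B(H,\tau)$ splits over $X$.
\item For every space $Y$ over $X$, the $K_G^*(Y)$-modules $K_H^*(Y,\tau)$ and $K_H^*(Y,\omega-\tau)$ are free of rank $|W/W_H|$ and have even bases which are dual under $\PP_Y$.
\item The pairing $\PP_Y$ is nonsingular for every space $Y$ over $X$.
\item The twist $\tau$ is unramified, $K_H^*(X,\tau)$ is projective over $K_G^*(X)$, and $\PP_X$ is nonsingular.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Then $Y$ carries a $\tilde G$-equivariant line bundle of degree $\chi_C$ for each $C$. It and its dual freely generate $K_G^*(Y,\chi_C)$ and $K_G^*(Y,-\chi_C)$, and their product is $1$. So Theorem \ref{thm:split} gives (ii), and hence also (iv). Clearly (ii) implies (iii).

For the converse statements let $\rk_x\colon K_{\tilde G}^*(X)\to\Z$ be the rank at $x\in X$, which is zero on odd classes. Since $\tilde G$ has representations of every degree $\chi$, we have $\rk_xK_G^*(X,\chi)=d(x,\chi)\Z$ for a positive integer $d(x,\chi)$. If $d(x,\chi)=1$ for all $x$, then $\sigma_\chi$ splits over $X$. Indeed, if $[E_0]-[E_1]$ has degree $\chi$, then $\det E_0\otimes\det E_1^*$ has degree $\chi$ on the invariant open and closed set where the virtual rank is $1$. Finitely many such sets cover $X$, and they can be refined to a partition. By Theorem \ref{thm:split}, to prove (i) it suffices to show that $\tau$ is unramified and that $d(x,\chi_C)=1$ for all $x$ and $C$.

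Assume (iv) and put $\chi=\chi_C$. Then $K_G^*(X,\chi)$ is projective and $\mathscr M_{X,\chi}$ is nonsingular. Take $u\in K_G^*(X,\chi)$ with $\rk_xu\ne0$. The dual basis lemma gives a finite sum $u=\sum_ju_jv_ju$, with $u_j$ of degree $\chi$ and $v_j$ of degree $-\chi$. Hence $\sum_j\rk_x(u_j)\rk_x(v_j)=1$ and $d(x,\chi)=1$.

Assume (iii). The space $G$ maps to $X$, and $K_G^*(G)=\Z$. So $K^*(M,\tau)$ is the dual of an abelian group and is torsion-free. By Proposition \ref{prop:ramified}, $\tau$ is unramified. Next fix $x\in X$ and let
$$
Y=X\cup(G\times S^2),\qquad S^2=\R^2\cup\{\infty\},
$$
where $(g,\infty)$ is glued to $gx$. The map $(g,s)\mapsto gx$ retracts $Y$ onto $X$. Hence $Y$ is a space over $X$ and
$$
K_{\tilde G}^*(Y)=K_{\tilde G}^*(X)\oplus K_{\tilde G}^*(G\times\R^2)=K_{\tilde G}^*(X)\oplus\bigoplus_{\psi\in\X(Z)}\Z\beta_\psi,
$$
where $\beta_\psi$ is the Bott class of degree $\psi$. The products are $\beta_\psi\beta_{\psi'}=0$ and $u\beta_\psi=\rk_x(u)\beta_{\psi'+\psi}$ for $u\in K_G^*(X,\psi')$. With $\chi=\chi_C$, the formula
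$$
f(u+n\beta_\chi)=\frac{\rk_x(u)}{d(x,\chi)}\,\beta_0
$$
therefore defines a $K_G^*(Y)$-linear map $K_G^*(Y,\chi)\to K_G^*(Y)$. By Theorem \ref{thm:split}, $\mathscr M_{Y,\chi}$ is nonsingular, so $f$ is multiplication by a class $v+q\beta_{-\chi}$ with $q\in\Z$. Comparing coefficients of $\beta_0$ gives $q=1/d(x,\chi)$. Thus $d(x,\chi)=1$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $H$ be any closed subgroup of the compact connected group $G$, and let $L$ be as in \S\,\ref{sub:obstruction}. The pairing $\PP_X$ is nonsingular for every compact $G$-space $X$ if and only if the following conditions hold:
\begin{enumerate}
\item $H$ has maximal rank and $\tau$ is unramified;
\item $[G,G]$ is the direct product of $L$ and a simply connected group;
\item $\tau|_L$ is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H$ is not of maximal rank, then $R(H,\tau)$ is a nonzero torsion module over the domain $R(G)$, by Lemma \ref{lem:cartan}(i). Such a module is not a dual. Otherwise apply Theorem \ref{thm:duality} to a point, over which only the trivial extension splits. By \eqref{eq:obstruction}, $B(H,\tau)=0$ if and only if $Z_\scn=Z_\tau$. This means that $Z_\scn\subseteq G_1$ and that $\tau|_L$ is trivial.
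\end{proof}

\begin{corollary}\label{cor:torsion}
For $H$ of maximal rank, $K^*(G/H,\tau)$ is torsion-free if and only if $\tau$ is unramified.
\end{corollary}

\begin{proof}
Every extension splits over $X=G$. Combine Theorem \ref{thm:duality} with Proposition \ref{prop:ramified}.
\end{proof}

\begin{example}
The tautological line bundle shows that every extension of $\PU(n)$ splits over $\mathbf{CP}^{n-1}$. So duality and freeness hold for every connected subgroup of maximal rank in $\PU(n)$, every twist, and every space over $\mathbf{CP}^{n-1}$.

For the disconnected subgroup of Example \ref{ex:grassmann} they hold, with rank $\binom nk$, on every compact $\SO(2n)$-space $X$ for which the bundle $X\times\R^{2n}$ has an equivariant $\Spin^c$-structure. For its inverse image in $\Spin(2n)$ they hold on all compact $\Spin(2n)$-spaces.
\end{example}

\subsection{Duality without freeness}

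For unramified $\tau$ and a single space $X$, Theorem \ref{thm:split} says that $\PP_X$ is nonsingular exactly when all $\mathscr M_{X,\chi_C}$ are. This can happen when the modules are not projective.

\begin{theorem}\label{thm:reflexive}
Let $H$ have maximal rank and let $\tau$ be unramified. The following conditions are equivalent.
\begin{enumerate}
\item Every normal subgroup of $G$ isomorphic to $\SO(2n+1)$, $n\ge1$, is contained in $H$, and $\tau$ is trivial on it.
\item The pairing $\PP_X$ is nonsingular for every compact $G$-space $X$ such that $K_T^*(X)$ is a finitely generated reflexive $R(T)$-module.
\item The pairing $\PP\colon R(H,\tau)\times R(H,\omega-\tau)\to R(G)$ is nonsingular.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A_\chi$ be the part of $A$ of degree $\chi$, so that $A_0=R(G)$. It is spanned by monomials in the $x_i$ and the characters of $S$. Call $z\in Z$ \emph{special} if it generates the centre of a simple factor $\Spin(2n+1)$ of $G_\scn$. Condition (i) says that all special elements lie in $Z_\tau$. By Theorem \ref{thm:split} this means that all $\chi_C$ are trivial on them.

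Assume (i) and put $\chi=\chi_C$. We claim that no height one prime $\p$ of $A_0$ contains $A_\chi A_{-\chi}$. Otherwise, as $A$ is finite over $A_0$, a height one prime of $A$ above $\p$ contains $A_\chi$ or $A_{-\chi}$. It then contains a monomial and so equals some $(x_i)$. Hence $\chi$ is not in the subgroup of the finite group $\X(Z)$ generated by the degrees of the $x_j$, $j\ne i$, and of the characters of $S$. So there is a $z\in Z$ with $\chi(z)\ne1$ which is killed by $\X(S)$ and by all fundamental weights but the $i$th. Thus $z=\alpha_i^\vee(t)$ with $t\ne1$. Centrality of $z$ forces $t=-1$ and makes all Cartan integers $\langle\alpha_j,\alpha_i^\vee\rangle$ even. Then $\alpha_i$ is the short simple root of a factor of type $B_n$, $n\ge1$, and $z$ is special. This contradiction proves the claim.

Let $X$ be as in (ii). By Atiyah's splitting principle \cite[Proposition~4.9]{At} for $\tilde G$, each $K_G^*(X,\psi)$ is an $R(G)$-direct summand of $K_T^*(X,\psi)\cong K_T^*(X)$. Since $R(T)$ is a finite extension of the normal domain $R(G)$, these modules are reflexive over $R(G)$. So each is torsion-free and is the intersection of its localizations at the height one primes; see \cite[\S\,VII.4]{BoAC}.

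Let $f\colon K_G^*(X,-\chi)\to K_G^*(X)$ be right $K_G^*(X)$-linear. Given $\p$ of height one, choose $u\in A_\chi$ and $v\in A_{-\chi}$ with $uv\notin\p$. Then $uvf(b)=f(v)ub$ for all $b$. Hence $f$ is multiplication by $f(v)u/(uv)\in K_G^*(X,\chi)_\p$. By torsion-freeness there is at most one such multiplier over the fraction field of $R(G)$. It therefore lies in every height one localization, and hence in $K_G^*(X,\chi)$. Together with the same argument for $-\chi$, this proves (ii). Taking $X=\pt$ gives (iii).

Finally suppose that $\chi=\chi_C$ is nontrivial on a special element, and let $x_i$ be the spin representation of the corresponding factor. Then $x_i^2\in A_0$, and all monomials of degree $\pm\chi$ have odd exponent in $x_i$. Choose a monomial $u\in A_\chi$ with exponent $1$. The map $v\mapsto uv/x_i^2$ from $A_{-\chi}$ to $A_0$ is $A_0$-linear and is not multiplication by an element of $A_\chi$. So (iii) implies (i).
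\end{proof}

\begin{example}
Let $G$ be simple and not isomorphic to $\SO(2n+1)$, and let $H$ be a proper connected subgroup of maximal rank. Then $\PP_X$ is nonsingular for every twist when $X$ is a point or a compact Hamiltonian $G$-manifold with finitely many $T$-fixed points, since $K_T^*(X)$ is then free by Morse theory. If $G$ is not simply connected, Theorem \ref{thm:duality} shows that $R(H,\tau)$ is nevertheless not projective over $R(G)$. Its proof shows that duality fails on the one-point compactification of $G\times\R^2$.
\end{example}

\appendix

\section{Components and central elements}

This appendix contains two lemmas on compact groups that were used above.

\begin{slemma}\label{lem:cartan}
Let $H$ be any closed subgroup of $G$.
\begin{enumerate}
\item There is a nonzero element of $R(G)$ whose character vanishes on $H\setminus H_0$ and, if $H$ is not of maximal rank, on all of $H$.
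\item Elements of $p$-power order are dense in each component of $H$ whose order in $H/H_0$ is a power of the prime $p$.
\end{enumerate}
\end{slemma}

\begin{proof}
Let $T'$ be a maximal torus of $H_0$. Each component of $H$ contains an element $n$ of finite order which normalizes $T'$ and a positive system of $H_0$. Let $T_n$ be the identity component of the centralizer of $n$ in $T'$. By the theory of Cartan subgroups (\cite[\S\,1]{Se}, \cite[\S\,IV.4]{BtD}), every element of $nH_0$ is $H_0$-conjugate to an element of $nT_n$. In case (ii) we may replace $n$ by its $p$-primary part, and the assertion follows.

The abelian group $\langle n\rangle T_n$ has a topological generator, so it is conjugate in $G$ to a subgroup of $T$. For the components in (i) we have $\dim T_n<\dim T$, so this subgroup lies in the kernel of a nontrivial character $\kappa$ of $T$. Take the product of the elements $\prod_{w\in W}(1-e^{w\kappa})$ over these components.
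\end{proof}

The subgroups in the next proof are those used by Borel, Friedman and Morgan \cite{BFM} in the study of almost commuting pairs. In a simply laced system all roots count as short.

\begin{slemma}\label{lem:coxeter}
Let $G=S\times G_\scn$ and let $y$ be a central element of $G_\scn$ of prime order $p$. There is a $w\in W$ of order $p$ with the following properties, which are shared by its conjugates.
\begin{enumerate}
\item The set $F=\{\,t\in T\mid w(t)=yt\,\}$ is nonempty, and the points with trivial stabilizer in $W$ are dense in it.
\item The lattice $(w-1)\X$ contains a short root of each simple factor in which $y$ has a nontrivial component.
\end{enumerate}
\end{slemma}

\begin{proof}
Write $y=\prod_{i\in I}\alpha_i^\vee(t_i)$ with all $t_i\ne1$. By the tables in \cite[Ch.~VI]{Bo}, the part of $I$ in a simple factor, if nonempty, is as follows:
\begin{itemize}
\item $A_{n-1}$: the indices not divisible by $p$, where $p$ divides $n$;
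\item $B_n$: $\{n\}$;\quad $C_n$: the odd indices;
\item $D_n$: $\{n-1,n\}$, or, for even $n$, $\{1,3,\dots,n-3\}$ together with one of $n-1$, $n$;
\item $E_6$: $\{1,3,5,6\}$;\quad $E_7$: $\{2,5,7\}$.
\end{itemize}
Each of these sets includes a short root. The roots indexed by $I$ generate a subgroup $\SU(p)\times\dots\times\SU(p)$, and $y$ is a nontrivial scalar in each factor.

Let $w$ be the product of the simple reflections indexed by $I$, in some order. It acts as a $p$-cycle in each factor. For $i\in I$, the vector $(1-w)\varpi_i$ is $\alpha_i$ plus an integral combination of the preceding roots of $I$. Hence $(w-1)\X=\sum_{i\in I}\Z\alpha_i$. This proves (ii) and shows that $T^w$ is the common kernel of these roots.

The equation $w(t)=yt$ has a solution $t_0$ in the product of the groups $\SU(p)$, and each component of $t_0$ has distinct eigenvalues. So $F=t_0T^w$, and no root in the span of the $\alpha_i$, $i\in I$, takes the value $1$ on $F$. Every other root is nonconstant on each component of $F$. Hence regular elements are dense in $F$. They have trivial stabilizer in $W$, because centralizers of elements of $S\times G_\scn$ are connected.
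\end{proof}

\end{document}
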